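\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathscr E}
\newcommand{\K}{\mathscr K}
\newcommand{\D}{\mathscr D}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Optimal Convergence Rate of Degenerate Diffusion Processes
under Weak Poincar\'e Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
For stochastic Hamiltonian systems whose position and velocity marginals satisfy weak
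Poincar\'e inequalities with rate functions $\alpha_1$ and $\alpha_2$, the variance is shown to
fall to order $r$ within time of order $\int_r^1(\alpha_1+\alpha_2)(s)s^{-1}\dd s$. No growth or
symmetry condition is imposed on the kinetic energy. This bound is attained for every pair
$(\alpha_1,\alpha_2)$, and it fails if the regularity condition on the potential energy is dropped.
Sharp rates are derived for the standard heavy-tailed examples.
\end{abstract}

\noindent AMS subject classification: 60H10, 37A25, 47D07.\\
\noindent Keywords: stochastic Hamiltonian system, hypocoercivity, weak Poincar\'e inequality,
optimal convergence rate.

\section{Introduction}

Let $Q$ be a $d_1\times d_2$-matrix with $QQ^*$ invertible. For $i=1,2$, let $V_i\in C^2(\R^{d_i})$
with $Z_i:=\int\e^{-V_i}<\infty$, and put $\mu_i:=Z_i^{-1}\e^{-V_i(z)}\dd z$ and
$\mu:=\mu_1\times\mu_2$. We study the SDE
\begin{equation}\label{SDE}
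\begin{cases}
\dd X_t=Q\nabla V_2(Y_t)\,\dd t,\\
\dd Y_t=\sqrt2\,\dd B_t-\big(Q^*\nabla V_1(X_t)+\nabla V_2(Y_t)\big)\dd t,
\end{cases}
\end{equation}
where $B_t$ is a $d_2$-dimensional Brownian motion. By Proposition \ref{P3.1} below, the solution
is non-explosive for $\mu$-a.e.\ starting point, and $\mu$ is invariant for its semigroup $P_t$.
With $\|f\|_\osc:=\operatorname{ess\,sup}f-\operatorname{ess\,inf}f$, the convergence rate of
$P_t$ is the decreasing function
\[
\xi(t):=\sup_{\|f\|_\osc\le1}\Var_\mu(P_tf),\qquad t\ge0.
\]
(Monotonicity is always meant in the weak sense.) By R\"ockner and Wang \cite[Theorem 3.1]{RW},
there are decreasing functions $\alpha_1,\alpha_2:(0,\infty)\to[1,\infty)$ such that
\begin{equation}\label{WP}
\Var_{\mu_i}(f)\le\alpha_i(r)\mu_i(|\nabla f|^2)+r\|f\|_\osc^2,\qquad r>0,\ f\in C_b^1(\R^{d_i}).
\end{equation}
The problem is to estimate $\xi$ in terms of $\alpha_1$ and $\alpha_2$.

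For bounded $\alpha_1$ and Gaussian $\mu_2$, exponential convergence belongs to the theory of
hypocoercivity \cite{Vi,DMS,GS}. Unbounded $\alpha_1$ was treated by Hu and Wang \cite{HW}, still
for Gaussian $\mu_2$; the time they need to reach accuracy $r$ is of order
$\alpha_1(r)\log\frac1r$. Grothaus and Wang \cite[Theorem 1.1]{GW} allowed both functions to be
unbounded, and proved that $\xi(t)\le c_1r$ whenever
\begin{equation}\label{GW}
c_2t\ge\alpha_1(r)^2\,\alpha_2\Big(\frac r{\alpha_1(r)^2}\Big)\log\frac1r.
\end{equation}
They assume that $|\nabla^2V_1|\le M(1+|\nabla V_1|)$, and that $V_2$ is radial up to an affine map
and satisfies conditions on its first three derivatives. In \cite[Remark 1.1]{GW} they ask for an
improvement which recovers the rate of \cite{HW} for bounded $\alpha_2$. See \cite{BG} for an
extension of their method.

Better rates were obtained by Brigati, Stoltz, Wang and Wang \cite{BSWW} by the space-time method
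of \cite{AAMN}. They assume that $\nabla V_1$ and $\nabla^2V_1$ are bounded, that $\mu_1$ satisfies
a weighted Poincar\'e inequality, and that $\nabla V_2$ and $\nabla^2V_2$ satisfy moment
conditions. Their argument composes the inequalities in the two variables, so the two losses still
multiply. Algebraic rates under moment conditions on the solution or on the initial datum are
studied in \cite{Di,BDZ1,BDZ2}, and lower bounds for a one-dimensional Hamiltonian system in
\cite{BM}.

In this paper we show that the two losses add, and that no better bound holds. Our only further
assumption concerns $V_1$.

\begin{enumerate}
\item[$(H)$] $V_1=U+W$, where $U,W\in C^2(\R^{d_1})$, $\nabla W$ is bounded, and
\[
\sup\big(|\nabla^2U|-\eps|\nabla U|^2\big)<\infty\quad\text{for every }\eps>0.
\]
\end{enumerate}
This covers the potentials $V_1$ of \cite{GW}, as well as every Lipschitz $V_1\in C^2$. For a
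decreasing function $\alpha:(0,\infty)\to[1,\infty)$, let
\[
\Gamma_\alpha(r):=\int_r^1\frac{\alpha(s)}s\,\dd s,\quad r\in(0,1],
\qquad\text{and put}\qquad\Gamma:=\Gamma_{\alpha_1+\alpha_2}.
\]
Each $\Gamma_\alpha$ is a decreasing bijection from $(0,1]$ onto $[0,\infty)$.

\begin{thm}\label{T1}
Assume $(H)$. There are constants $c_1,c_2>0$, depending only on $Q,V_1,V_2$, such that
\begin{equation}\label{main}
\xi(t)\le c_1\Gamma^{-1}(c_2t),\qquad t\ge0.
\end{equation}
In particular, $\xi(t)\le c_1r$ if $r\in(0,1]$ and
$c_2t\ge(\alpha_1(r)+\alpha_2(r))\log\frac1r$. If $\alpha_1$ and $\alpha_2$ are bounded, then for
some $c,\lambda>0$,
\begin{equation}\label{exp}
\Var_\mu(P_tf)\le c\,\e^{-\lambda t}\Var_\mu(f),\qquad t\ge0,\ f\in L^2(\mu).
\end{equation}
\end{thm}

The next result says that \eqref{main} is optimal for each pair of rate functions, and that some
condition on $V_1$ is needed.

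\begin{thm}\label{T2}
\begin{enumerate}
\item[$(1)$] Let $\alpha_1,\alpha_2:(0,\infty)\to[1,\infty)$ be decreasing, and let $d_1=1$,
$d_2=2$, $Q=(1,0)$. There are smooth $V_1,V_2$ satisfying $(H)$ and \eqref{WP}, and constants
$c_3,c_4>0$, such that
\[
\xi(t)\ge c_3\Gamma^{-1}(c_4t),\qquad t\ge0.
\]
\item[$(2)$] Let $d_1=d_2=1$, $Q=1$ and $V_2(y)=y^2/2$. For any function $\eps(t)\downarrow0$
there is a smooth $V_1$ such that $\mu_1$ satisfies the Poincar\'e inequality, while
$\xi(t)\ge\eps(t)$ for all large $t$.
\end{enumerate}
\end{thm}

For an individual system we have the following converse to Theorem \ref{T1}.

\begin{thm}\label{T3}
For all $t\ge0$ and $g\in C_b^1(\R^{d_1})$,
\begin{equation}\label{C1}
\Var_{\mu_1}(g)\le\|Q\|^2t\,\mu_1(|\nabla g|^2)+2\Var_\mu(P_tg).
\end{equation}
Under $(H)$ there is also a constant $c$ such that for all $t\ge0$ and $g\in C_b^1(\R^{d_2})$,
\begin{equation}\label{C2}
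\Var_{\mu_2}(g)\le c(t+t^2)\mu_2(|\nabla g|^2)+2\Var_\mu(P_tg).
\end{equation}
Consequently, under $(H)$, \eqref{exp} holds if and only if both $\mu_1$ and $\mu_2$ satisfy the
Poincar\'e inequality. Moreover, if $\alpha_1,\alpha_2\ge1$ are the smallest functions in
\eqref{WP}, then $T(r):=\inf\{t:\xi(t)\le r\}$ satisfies, for some $C\ge1$,
\begin{equation}\label{two}
\frac{\alpha_1(2r)+\sqrt{\alpha_2(2r)}}C-1\le T(r)\le
C\int_{r/C}^1\frac{\alpha_1(s)+\alpha_2(s)}s\,\dd s,\qquad r\in(0,1].
\end{equation}
\end{thm}

\paragraph{Remark 1.1.}
(1) Since $\alpha_1(r)+\alpha_2(r)\le2\alpha_1(r)^2\alpha_2(r/\alpha_1(r)^2)$, Theorem \ref{T1}
contains the estimate \eqref{GW}. For bounded $\alpha_2$ it yields the rate of \cite{HW}, which
answers the question in \cite[Remark 1.1]{GW}.

(2) The proof uses a modified norm, as in \cite{DMS,GW}. The difference is that the
$\mu_2$-average is replaced by averages against compactly supported functions of $y$. Such test
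functions were used by Dietert \cite{Di} in a space-time argument. The point here is that all
error terms are then controlled by the Poincar\'e inequality on one ball. Hence a single modified
norm, independent of $r,\alpha_1,\alpha_2$, suffices, and $\alpha_2$ enters only once. For the
lower bounds we iterate the exponential weight method of Gaffney and Davies \cite{Da}. The square
root in \eqref{two} is analogous to the limit on acceleration by lifts in \cite{EL}.

(3) We do not claim that $(H)$ is the weakest possible condition on $V_1$. Nor do we determine,
for every individual system, where $T$ lies in the range \eqref{two}. The examples below show
that both ends occur.

\paragraph{Example 1.1.}
Write $\la z\ra:=(1+|z|^2)^{1/2}$. To each of the following potentials $V$ on $\R^d$ we attach a
function $\xi_V$.
\begin{enumerate}
\item[{\bf(A)}] $V(z)=k\la z\ra^\delta$ with $k,\delta>0$: \quad
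$\xi_V(t):=\exp\big(-t^{(\delta\wedge1)/(2-\delta\wedge1)}\big)$.
\item[{\bf(B)}] $V(z)=(d+p)\log\la z\ra$ with $p>0$: \quad $\xi_V(t):=(1+t)^{-p/2}$.
\item[{\bf(C)}] $V(z)=d\log\la z\ra+p\log\log(\e+|z|^2)$ with $p>1$: \quad
$\xi_V(t):=(\log(\e+t))^{1-p}$.
\end{enumerate}
Let each of $V_1,V_2$ be of one of these types, and put $\xi_*:=\xi_{V_1}+\xi_{V_2}$. Then, for
some $C\ge1$,
\begin{equation}\label{Ex+}
\xi(t)\le C\xi_*(t/C),\qquad t\ge0.
\end{equation}
Suppose in addition that $\xi_*$ does not decay exponentially, and that either $d_2>d_1$, or
$d_1=d_2\ge2$ and $Q=I$. Then also
\begin{equation}\label{Ex-}
\xi(t)\ge C^{-1}\xi_*(Ct),\qquad t\ge0.
\end{equation}

\medskip
For instance, for two potentials of type (B) with parameters $p,q$, the rate is
$t^{-(p\wedge q)/2}$, whereas \cite[Table 1]{BSWW} gives $t^{-pq/(4+2p+2q)}$. For two potentials of
type (A) with exponents $\delta\le\eps<1$, the power of $t$ in the exponential is
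$\delta/(2-\delta)$, whereas \cite{BSWW} gives $\delta\eps/(2\delta+2\eps-3\delta\eps)$. For two
potentials of type (C) the rate is a power of $\log t$, whereas \cite{GW} gives a power of
$\log\log t$.

In dimension one \eqref{Ex-} can fail, and the square root in \eqref{two} is attained.

\paragraph{Example 1.2.}
Let $d_1=d_2=1$, $Q=1$, $V_1(x)=\la x\ra$ and $V_2(y)=(1+p)\log\la y\ra$ with $p>1$. Then, for
some $C\ge1$,
\[
C^{-1}(1+t)^{-p}\le\xi(t)\le C(1+t)^{-p},\qquad t\ge0.
\]

\medskip
Section 2 contains a decay estimate for semigroups on Hilbert spaces, from which Theorem \ref{T1}
is deduced in Section 3. The lower bounds are proved in Section 4, and the examples in Section 5.
Below, $c$ and $C$ denote positive constants which may change from line to line.

\section{A general framework}

Let $\HH,\HH_1,\HH_2$ be real Hilbert spaces, and let $(L,\D(L))$ generate a $C_0$-contraction
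semigroup $P_t$ on $\HH$. Put $\E(f):=-\la Lf,f\ra\ge0$ for $f\in\D(L)$.

\subsection{Main result}

Let $D$ be a closed densely defined operator from $\HH_1$ to $\HH_2$, and let $G:=D^*D$. Let
$\Pi:\HH\to\HH_1$ and $J:\HH\to\HH_2$ be bounded linear operators. For $f\in\HH$ define
\[
u_f:=(1+G)^{-1}\Pi f,\qquad\K(f):=\la\Pi f,Gu_f\ra=\|Du_f\|^2+\|Gu_f\|^2.
\]
We assume that there is $N\ge1$ such that the following hold for all $f\in\D(L)$.
\begin{enumerate}
\item[$(H1)$] $\|Jf\|\le N\E(f)^{1/2}$.
\item[$(H2)$] $|\la\Pi Lf,w\ra|\le N\E(f)^{1/2}(\|w\|^2+\|Dw\|^2)^{1/2}$ for $w\in\D(D)$.
\item[$(H3)$] $|\la JLf,Du\ra-\la\Pi f,Gu\ra|\le N\E(f)^{1/2}(\|Du\|^2+\|Gu\|^2)^{1/2}$ for
$u\in\D(G)$.
\end{enumerate}

\begin{thm}\label{T2.1}
Assume $(H1)$--$(H3)$, and let $\Psi:\HH\to[0,\infty]$ satisfy $\Psi(P_tf)\le\Psi(f)$. Suppose that
for some decreasing $\alpha_1,\alpha_2:(0,\infty)\to[1,\infty)$, all $r>0$ and all $f\in\D(L)$,
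\begin{align}
\|u_f\|^2&\le\alpha_1(r)\|Du_f\|^2+Nr\Psi(f),\label{W1}\\
\|f\|^2&\le N\big(\|\Pi f\|^2+\alpha_2(r)\E(f)+r\Psi(f)\big).\label{W2}
\end{align}
Then there are $c_1,c_2>0$, depending only on $N,\|\Pi\|,\|J\|$, such that
\[
\|P_tf\|^2\le c_1\Gamma^{-1}(c_2t)\big(\|f\|^2+\Psi(f)\big),\qquad t\ge0,\ f\in\D(L).
\]
\end{thm}

\subsection{Preparations}

\begin{lem}\label{L2.2}
Assume $(H1)$--$(H3)$. Let $\eps:=(3N^2+4\|J\|\,\|\Pi\|)^{-1}$ and
\[
I(f):=\tfrac12\|f\|^2-\eps\la Jf,Du_f\ra.
\]
Then $\frac14\|f\|^2\le I(f)\le\|f\|^2$, and
\[
\frac{\dd}{\dd t}I(P_tf)\le-\frac\eps2(\E+\K)(P_tf),\qquad f\in\D(L).
\]
\end{lem}

\begin{proof}
The first assertion follows from $\|Du_f\|\le\|\Pi f\|$. Since $P_t$ preserves $\D(L)$, it
suffices to estimate the derivative at $t=0$, which equals
\[
-\E(f)-\eps\la JLf,Du_f\ra-\eps\la Jf,Du_{Lf}\ra.
\]
For $w:=u_{Lf}$ we have $\|w\|^2+\|Dw\|^2=\la\Pi Lf,w\ra$, so $(H2)$ gives
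$\|Dw\|\le N\E(f)^{1/2}$. Hence $|\la Jf,Du_{Lf}\ra|\le N^2\E(f)$ by $(H1)$. By $(H3)$,
\[
\la JLf,Du_f\ra\ge\K(f)-N\sqrt{\E(f)\K(f)}\ge\tfrac12\K(f)-\tfrac12N^2\E(f).
\]
So the derivative is at most $-(1-\frac32\eps N^2)\E(f)-\frac\eps2\K(f)$, and
$1-\frac32\eps N^2\ge\frac12\ge\frac\eps2$.
\end{proof}

\begin{lem}\label{L2.3}
Let $\alpha:(0,\infty)\to[1,\infty)$ be decreasing, $a>0$ and $C\ge1$. Let
$h:[0,\infty)\to[0,a]$ be a decreasing $C^1$ function such that
\[
h(t)\le C\big(-\alpha(r)h'(t)+ra\big),\qquad t\ge0,\ r\in(0,1].
\]
Then $h(t)\le2Ca\,\Gamma_\alpha^{-1}(t/(2C))$.
\end{lem}

\begin{proof}
Let $v:=h/(2Ca)\le\frac12$. As long as $v(t)>0$, the choice $r=v(t)$ gives
$-\alpha(v)v'/v\ge1/(2C)$. Integrating, we get $\Gamma_\alpha(v(t))\ge t/(2C)$.
\end{proof}

\subsection{Proof of Theorem \ref{T2.1}}

Since $\Pi f=u_f+Gu_f$ and $\alpha_1\ge1$, \eqref{W1} implies
\begin{equation}\label{Pi}
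\|\Pi f\|^2\le2\alpha_1(r)\K(f)+2Nr\Psi(f).
\end{equation}
Together with \eqref{W2}, this yields
\[
\|f\|^2\le2N(\alpha_1+\alpha_2)(r)\,(\E+\K)(f)+3N^2r\Psi(f),\qquad f\in\D(L).
\]
Let $f\in\D(L)$ with $0<a:=\|f\|^2+\Psi(f)<\infty$, and apply the last inequality to $P_tf$. By
Lemma \ref{L2.2}, $h(t):=I(P_tf)$ satisfies the hypothesis of Lemma \ref{L2.3} with
$\alpha=\alpha_1+\alpha_2$ and $C=4N/\eps$. Since $\|P_tf\|^2\le4h(t)$, the theorem follows. \qed

\section{Proof of Theorem \ref{T1}}

Put $V(x,y):=V_1(x)+V_2(y)$. The generator of \eqref{SDE} is $L=\Delta_y+b\cdot\nabla=S-A$, where
$b\in C^1$ is the drift and
\[
S:=\Delta_y-\nabla V_2\cdot\nabla_y,\qquad
A:=Q^*\nabla V_1\cdot\nabla_y-Q\nabla V_2\cdot\nabla_x.
\]
On $C_c^\infty:=C_c^\infty(\R^{d_1+d_2})$, the operator $S$ is symmetric and $A$ is antisymmetric in
$L^2(\mu)$, and $\E(f):=-\mu(fLf)=\mu(|\nabla_yf|^2)$. Let $\mathbf Z_t^z$ be the solution of
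\eqref{SDE} starting at $z$, with life time $\zeta^z$, and let
$P_tf(z):=\mathbb E[f(\mathbf Z^z_t)1_{\{t<\zeta^z\}}]$. From now on, $\|\cdot\|$ and
$\la\cdot,\cdot\ra$ refer to $L^2(\mu)$, which contains $L^2(\mu_1)$ and $L^2(\mu_2)$.

The first result does not need $(H)$. Compare \cite[Proposition 3.1]{GW}, where growth conditions
are used.

\begin{prp}\label{P3.1}
$P_t$ is a $C_0$-contraction semigroup on $L^2(\mu)$, and $C_c^\infty$ is a core for its generator
$(L,\D(L))$. The measure $\mu$ is invariant, and $\zeta^z=\infty$ a.s.\ for $\mu$-a.e.\ $z$. The
adjoint $P_t^*$ is the semigroup of \eqref{SDE} with $-Q$ in place of $Q$.
\end{prp}

\begin{proof}
(a) We show that $(1-L)C_c^\infty$ is dense. Let $h\in L^2(\mu)$ be orthogonal to it. Then
$w:=h\e^{-V}\in L^2_{\rm loc}$ solves $w-\Delta_yw+\dv(bw)=0$ in the sense of distributions. Let
$\kappa_n$ be standard mollifiers. Since $b\in C^1$, Friedrichs' commutator lemma (see
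\cite[Lemma II.1]{DL}) states that
\[
\dv(b(w*\kappa_n))-\dv(bw)*\kappa_n\to0\quad\text{in }L^2_{\rm loc}.
\]
Thus $h_n:=\e^V(w*\kappa_n)\in C^2$ satisfies $h_n\to h$ and $(1-S-A)h_n\to0$ in $L^2_{\rm loc}$.

Let $\eta(x,y)=\phi(x)\psi(y)$, where $\phi,\psi$ are smooth, compactly supported and
$[0,1]$-valued. Testing with $\eta^2h_n$ gives
\[
\|\eta h_n\|^2+\|\nabla_y(\eta h_n)\|^2=\|h_n\nabla_y\eta\|^2-\mu(h_n^2\eta A\eta)+o(1).
\]
The part of $-\mu(h_n^2\eta A\eta)$ containing $\nabla V_2$ is integrated by parts in $y$:
\begin{align*}
\mu(h_n^2\psi^2\phi\,Q^*\nabla\phi\cdot\nabla V_2)
&=2\mu\big(\psi h_nQ^*\nabla\phi\cdot\nabla_y(\eta h_n)\big)\\
&\le\|\nabla_y(\eta h_n)\|^2+\|\psi h_nQ^*\nabla\phi\|^2.
\end{align*}
Letting $n\to\infty$, we obtain
\[
\|\eta h\|^2\le\|h\nabla\psi\|^2+\mu\big(h^2\phi^2|Q^*\nabla V_1|\,|\nabla\psi|\big)
+\|hQ^*\nabla\phi\|^2.
\]
Now let first $\psi\to1$ with $\|\nabla\psi\|_\infty\to0$, and then $\phi\to1$ with
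$\|\nabla\phi\|_\infty\to0$. This gives $h=0$. So $(L,C_c^\infty)$ is essentially m-dissipative.

(b) We show that $\mu(P_tf)\le\mu(f)$ for $f\ge0$. For a fixed Brownian path,
$z\mapsto\mathbf Z_t^z$ is a $C^1$-diffeomorphism from $\{z:\zeta^z>t\}$ onto its image. Its
inverse is the time $t$ map of
\[
\dd\hat{\mathbf Z}_s=-b(\hat{\mathbf Z}_s)\dd s+\sqrt2\,(0,\dd\hat B_s),\qquad
\hat B_s:=B_{t-s}-B_t,
\]
and has Jacobian $\exp(-\int_0^t\dv b(\hat{\mathbf Z}_s)\dd s)$. Denoting the life time of
$\hat{\mathbf Z}^z$ by $\hat\zeta^z$, we get
\[
\int(P_tf)\e^{-V}\dd z=\int f(z)\,\mathbb E\Big[\e^{-V(\hat{\mathbf Z}^z_t)
-\int_0^t\dv b(\hat{\mathbf Z}^z_s)\dd s}1_{\{t<\hat\zeta^z\}}\Big]\dd z.
\]
Since $(\Delta_y-b\cdot\nabla-\dv b)\e^{-V}=0$, the exponential is a positive local martingale up
to $\hat\zeta^z$. By Fatou's lemma the expectation is at most $\e^{-V(z)}$.

(c) By (b) and path continuity, $P_t$ is a $C_0$-contraction semigroup on $L^2(\mu)$. By It\^o's
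formula its generator extends $(L,C_c^\infty)$, so by (a) it is the closure of this operator. Hence
$\mu(Lf)=0$ for all $f\in\D(L)$. It follows that $\mu$ is invariant and that $P_t1=1$ $\mu$-a.e.
Finally, the generator of $P_t^*$ extends $(S+A,C_c^\infty)$, and this is the operator associated
with $-Q$.
\end{proof}

In particular, for $f\in\D(L)$ we have $\nabla_yf\in L^2(\mu)$ and $\E(f)=\|\nabla_yf\|^2$, and
$f\mapsto\nabla_yf$ is continuous in the graph norm. Also $1\in\D(L)$ and $L1=0$.

Let $H^1$ be the completion of $C_c^\infty(\R^{d_1})$ under
$\|w\|_{H^1}^2:=\|w\|^2+\|\nabla w\|^2$; it contains the constants. Let $G=\nabla^*\nabla$ be the
associated self-adjoint operator on $L^2(\mu_1)$. Then $G=-\Delta+\nabla V_1\cdot\nabla$ on
$C_c^\infty(\R^{d_1})$, and this space is a core for $G$, by step (a) with $A=0$. The next lemma is
the only place where $(H)$ is used.

\begin{lem}\label{L3.2}
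Under $(H)$, we have
\begin{align}
\|w\nabla V_1\|&\le C\|w\|_{H^1},\qquad w\in H^1,\label{Hardy}\\
\|\nabla^2u\|^2&\le C\big(\|\nabla u\|^2+\|Gu\|^2\big),\qquad u\in C_c^\infty(\R^{d_1}).\label{H2}
\end{align}
\end{lem}

\begin{proof}
For $w\in C_c^\infty(\R^{d_1})$, integration by parts gives
\[
\mu_1(w^2\nabla U\cdot\nabla V_1)=\mu_1(2w\nabla w\cdot\nabla U+w^2\Delta U).
\]
By $(H)$ we have $\Delta U\le\frac12|\nabla U|^2+C$, so that
\[
\tfrac12\|w\nabla U\|^2\le\|w\nabla U\|\big(2\|\nabla w\|+\|\nabla W\|_\infty\|w\|\big)+C\|w\|^2.
\]
Thus $\|w\nabla U\|\le C\|w\|_{H^1}$, and \eqref{Hardy} follows by density.

Next, Bochner's formula reads
\[
\|\nabla^2u\|^2=\|Gu\|^2-\mu_1\big(\nabla^2U(\nabla u,\nabla u)\big)
-\mu_1\big(\nabla^2W(\nabla u,\nabla u)\big).
\]
By $(H)$ and the previous estimate with $w=\partial_ku$, the term containing $U$ is bounded by
$\frac14\|\nabla^2u\|^2+C\|\nabla u\|^2$. For the last term we use
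\[
\mu_1\big(\nabla^2W(\nabla u,\nabla u)\big)=\la Gu,\nabla W\cdot\nabla u\ra
-\mu_1\big(\nabla^2u(\nabla W,\nabla u)\big).
\]
This is bounded in absolute value by
$\|\nabla W\|_\infty\|\nabla u\|(\|Gu\|+\|\nabla^2u\|)$. Young's inequality now gives \eqref{H2}.
\end{proof}

We now construct $\Pi$ and $J$. The functions $1,(Q\nabla V_2)_1,\dots,(Q\nabla V_2)_{d_1}$ are
linearly independent. Otherwise $V_2$ would be affine on all lines in some direction $Q^*e\ne0$,
contradicting $Z_2<\infty$. Hence there are $\theta_0,\dots,\theta_{d_1}\in C_c^\infty(\R^{d_2})$
with
\begin{equation}\label{dual}
\int\theta_k\,\dd y=\delta_{k0},\qquad\int\theta_k(Q\nabla V_2)_j\,\dd y=\delta_{kj},
\qquad0\le k\le d_1,\ 1\le j\le d_1.
\end{equation}
Fix a ball $O\subset\R^{d_2}$ containing their supports and the unit ball. The operators
\[
\Pi_kf(x):=\int f(x,y)\theta_k(y)\,\dd y
\]
are bounded from $L^2(\mu)$ to $L^2(\mu_1)$. Since $V_2$ is bounded on $O$ and $\Pi_01=1$, the
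Poincar\'e inequality on $O$ gives
\begin{equation}\label{loc}
\int\mu_1(\dd x)\int_O|f(x,y)-\Pi_0f(x)|^2\dd y\le C\E(f),\qquad f\in\D(L).
\end{equation}

\begin{lem}\label{L3.3}
Assume $(H)$, and set $\partial_0:=0$. For $f\in C_c^\infty$, $w\in H^1$ and $0\le k\le d_1$,
\begin{equation}\label{key}
\big|\la\Pi_kLf-\partial_k\Pi_0f,\,w\ra\big|\le C\E(f)^{1/2}\|w\|_{H^1}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{dual} and an integration by parts in $y$,
\[
\Pi_kLf=\partial_k\Pi_0f+R_0-\nabla V_1\cdot R_1+\dv R_2,
\]
where
\begin{gather*}
R_0:=-\int\nabla_yf\cdot(\nabla\theta_k+\theta_k\nabla V_2)\,\dd y,\qquad
R_1:=Q\int\theta_k\nabla_yf\,\dd y,\\
R_2:=\int(f-\Pi_0f)\,\theta_k\,Q\nabla V_2\,\dd y.
\end{gather*}
All three integrals are over $O$. So $\|R_0\|+\|R_1\|+\|R_2\|\le C\E(f)^{1/2}$, where \eqref{loc} is
used for $R_2$. Since $\la\dv R_2,w\ra=\la R_2,w\nabla V_1-\nabla w\ra$, the assertion follows from
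\eqref{Hardy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\HH$ and $\HH_1$ be the spaces of mean zero functions in $L^2(\mu)$ and $L^2(\mu_1)$. Let
$\HH_2:=L^2(\mu_1;\R^{d_1})$, let $D:=\nabla$ on $H^1\cap\HH_1$, and put
\[
\Pi f:=\Pi_0f-\mu_1(\Pi_0f),\qquad Jf:=(\Pi_1f,\dots,\Pi_{d_1}f).
\]
Both sides of $(H1)$--$(H3)$ are continuous in $f$ for the graph norm of $L$, and both sides of
$(H3)$ are continuous in $u$ for the graph norm of $G$. So it suffices to verify these inequalities
for $f\in C_c^\infty$ and $u\in C_c^\infty(\R^{d_1})$, not necessarily of mean zero.

For $k\ge1$ we have $\Pi_kf=\Pi_k(f-\Pi_0f)$, so $(H1)$ follows from \eqref{loc}. Condition $(H2)$
is \eqref{key} for $k=0$. To get $(H3)$, take $w=\partial_ku$ in \eqref{key}, sum over $k\ge1$, and
use \eqref{H2} together with $\la\nabla\Pi_0f,\nabla u\ra=\la\Pi f,Gu\ra$.

Let $\Psi(f):=\|f\|_\osc^2$, which does not increase under $P_t$. Inequality \eqref{WP} extends to
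bounded $g\in H^1$. Indeed, take smooth $g_n\to g$, and apply \eqref{WP} to $\chi(g_n)$, where
$\chi\in C_b^1(\R)$ satisfies $|\chi'|\le1$, is the identity on the essential range of $g$, and has
oscillation arbitrarily close to $\|g\|_\osc$. The resolvent $(1+G)^{-1}$ is a Markov operator, so
\[
\|u_f\|_\osc\le\|\Pi_0f\|_\osc\le C\|f\|_\osc.
\]
This proves \eqref{W1}.

Next, let $\pi f:=\int f(\cdot,y)\mu_2(\dd y)$. Applying \eqref{WP} in the variable $y$, with the
same truncation, and integrating in $x$, we get
\[
\|f-\pi f\|^2\le\alpha_2(r)\E(f)+r\Psi(f),\qquad f\in\D(L).
\]
Since $f-\Pi_0f=(1-\Pi_0)(f-\pi f)$, for $f\in\HH$ we have
\[
\|f\|\le\|f-\mu_1(\Pi_0f)\|\le\|\Pi f\|+C\|f-\pi f\|.
\]
This proves \eqref{W2}.

Theorem \ref{T2.1} now gives $\Var_\mu(P_tf)\le c_1\Gamma^{-1}(c_2t)\|f\|_\osc^2$ for $f\in\D(L)$.
A general bounded $f$ is the limit of $n(n-L)^{-1}f\in\D(L)$, whose oscillation is at most
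$\|f\|_\osc$. Hence \eqref{main} holds. The next assertion follows from
$\Gamma(r)\le(\alpha_1+\alpha_2)(r)\log\frac1r$. If $\alpha_1$ and $\alpha_2$ are bounded, then
$\mu_1$ and $\mu_2$ satisfy the Poincar\'e inequality. The same proof then applies with $\Psi=0$
and constant $\alpha_i$, and gives \eqref{exp}.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

Let $w$ be locally Lipschitz and $f\in C_c^\infty$. Integration by parts gives
\begin{equation}\label{ibp}
\mu(wLf)=-\mu(\nabla_yw\cdot\nabla_yf)+\mu(fAw).
\end{equation}
We call $w$ \emph{admissible} if it depends only on $x$, or if $Aw=0$ a.e. We put
$\gamma_w:=Q^*\nabla_xw$ in the first case and $\gamma_w:=\nabla_yw$ in the second. In both cases
\begin{align}
\mu(wLf)&=-\mu(\gamma_w\cdot\nabla_yf),\label{adm1}\\
\mu(wfLf)&=-\mu(w|\nabla_yf|^2)-\mu(f\gamma_w\cdot\nabla_yf).\label{adm2}
\end{align}
In the first case \eqref{adm1} follows from \eqref{ibp} and
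$\mu_2(f\nabla V_2)=\mu_2(\nabla_yf)$. Identity \eqref{adm2} is \eqref{adm1} for $f^2$. If $w$ and
$\gamma_w$ are bounded, both identities extend to $f\in\D(L)$.

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume $\mu(g)=0$. For $f\in\D(L)$ we have
$\int_0^t\|\nabla_yP_sf\|^2\dd s\le\frac12\|f\|^2$. If $g=g(x)$, then \eqref{adm1} implies
\[
|\la g,P_tf-f\ra|\le\sqrt{t/2}\,\|Q^*\nabla g\|\,\|f\|.
\]
By density we may take $f=g$. This gives $\|g\|\le\|P_tg\|+\sqrt{t/2}\,\|Q^*\nabla g\|$, and hence
\eqref{C1}.

If $g=g(y)$, then $\|Ag\|\le\|Q^*\nabla V_1\|\,\|\nabla g\|$, and $\|Q^*\nabla V_1\|<\infty$ by
\eqref{Hardy} with $w=1$. The same argument based on \eqref{ibp} gives
\[
\|g\|\le\|P_tg\|+\big(\sqrt{t/2}+t\|Q^*\nabla V_1\|\big)\|\nabla g\|,
\]
and hence \eqref{C2}.

If \eqref{exp} holds, then taking $t$ large in \eqref{C1} and \eqref{C2} yields the two Poincar\'e
inequalities. If $\xi(t)\le r$, then \eqref{C1} and \eqref{C2} show that
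$\alpha_1(2r)+\sqrt{\alpha_2(2r)}\le C(1+t)$ for the smallest $\alpha_i$. The remaining assertions
follow from Theorem \ref{T1}.
\end{proof}

We call a function $\Theta$ \emph{slow} if it is admissible and $|\gamma_\Theta|\le1$ a.e. The
following lemma turns the tail of a slow function into a lower bound on $\xi$.

\begin{lem}\label{L4.1}
Let $\Theta$ be slow, and put $F(R):=\mu(\Theta>R)$. Let $r>0$, $R_0>R_1>\dots>R_n$ and
$m_k\ge2^k$ satisfy
\[
F(R_0)\ge r,\qquad F(R_k)\le r\e^{m_k}\quad(1\le k\le n),\qquad F(R_n)\le\tfrac14.
\]
Then
\[
\xi\Big(\frac1{32}\sum_{k=1}^n\frac{(R_{k-1}-R_k)^2}{m_k}\Big)\ge\frac r4.
\]
\end{lem}

\begin{proof}
Replacing $Q$ by $-Q$ does not change the class of slow functions. So by Proposition \ref{P3.1} we
may use \eqref{adm1} and \eqref{adm2} for $P_t^*$.

Fix $k$, and put $\ell:=R_{k-1}-R_k$, $\tau_k:=\ell^2/(32m_k)$ and $\lambda:=\ell/(4\tau_k)$. Define
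\[
w_k:=\exp\big(\lambda\min\{(R_{k-1}-\Theta)^+,\ell\}\big),\qquad
\eta_k:=\min\{1,2(\Theta-R_k)^+/\ell\}.
\]
These functions are bounded and admissible. Let $f\in\D(L^*)$ and $f_s:=P_s^*f$. Since
$|\gamma_{w_k}|\le\lambda w_k$, \eqref{adm2} gives
\[
\frac{\dd}{\dd s}\mu(w_kf_s^2)\le-\mu(w_k|\nabla_yf_s|^2)+\lambda^2\mu(w_kf_s^2).
\]
Therefore
\[
\int_0^{\tau_k}\mu(w_k|\nabla_yf_s|^2)\,\dd s\le\e^{\lambda^2\tau_k}\mu(w_kf^2).
\]
We have $|\gamma_{\eta_k}|\le2/\ell$, and $\gamma_{\eta_k}$ vanishes a.e.\ outside the set
$\{R_k<\Theta<R_k+\ell/2\}$. On this set $w_k\ge\e^{\lambda\ell/2}$. By \eqref{adm1} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{step}
\begin{split}
\big|\mu\big(\eta_k(f-P^*_{\tau_k}f)\big)\big|
&\le\frac2\ell\sqrt{\tau_kF(R_k)}\;\e^{\lambda^2\tau_k/2-\lambda\ell/4}\mu(w_kf^2)^{1/2}\\
&\le\frac{\sqrt r}4\,\e^{-m_k/2}\mu(w_kf^2)^{1/2}.
\end{split}
\end{equation}
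Here we used $\lambda^2\tau_k/2-\lambda\ell/4=-m_k$ and $2\sqrt{\tau_k}/\ell\le\frac14$. By density,
\eqref{step} holds for all $f\in L^2(\mu)$.

Choose $E_0\subset\{\Theta>R_0\}$ with $\mu(E_0)=r$. Put $g_0:=1_{E_0}$ and
$g_k:=\eta_kP_{\tau_k}^*g_{k-1}$. Then $0\le g_k\le1$, $\mu(g_k)\le r$, and $g_k$ vanishes outside
$\{\Theta>R_k\}$. Since $\eta_k=w_k=1$ on $\{\Theta>R_{k-1}\}$, \eqref{step} with $f=g_{k-1}$ gives
\[
\mu(g_{k-1})-\mu(g_k)\le\frac r4\,\e^{-2^{k-1}}.
\]
Summing over $k$, we obtain $\mu(g_n)\ge3r/4$.

Let $t:=\sum_k\tau_k$ and $E:=\{\Theta>R_n\}$. As $1_EP_t^*1_{E_0}\ge g_n$ and $\mu(E)\le\frac14$,
\[
\la1_{E_0},P_t1_E-\mu(E)\ra\ge\frac{3r}4-\frac r4=\frac r2.
\]
By the Cauchy--Schwarz inequality, $\Var_\mu(P_t1_E)\ge r/4$.
\end{proof}

We shall also use Muckenhoupt's inequality \cite{Mu}: for a positive continuous weight $\varrho$
and $h\in C^1$ with $h(a)=0$,
\begin{equation}\label{Muck}
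\int_a^Rh^2\varrho\le4\sup_{a<s<R}\Big(\int_s^R\varrho\Big)\Big(\int_a^s\frac1\varrho\Big)
\cdot\int_a^Rh'^2\varrho.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}$(1)$]
(a) Given a decreasing $\alpha:(0,\infty)\to[1,\infty)$, we construct a probability measure
$\nu_\alpha=\e^{-V_\alpha(z)}\dd z$ on $\R$. Let $\beta$ be the convolution of
$v\mapsto\alpha(\e^{-v})^{-1/2}$ with a smooth probability density supported in $(0,1)$. Then
$\beta:\R\to(0,1]$ is smooth and decreasing, $\beta'$ is bounded, and
\[
\alpha(\e^{1-v})\le\beta(v)^{-2}\le\alpha(\e^{-v}).
\]
The map $z(v):=\int_0^v(4\beta(s))^{-1}\dd s$ is a diffeomorphism of $\R$. Let $\nu_\alpha$ be the
image under this map of the logistic measure $m(\dd v):=\e^v(1+\e^v)^{-2}\dd v$. Then
\[
V_\alpha'(z(v))=4\beta(v)\tanh(v/2)-4\beta'(v),
\]
which is bounded.

The density of $m$ lies between $\frac14\e^{-|v|}$ and $\e^{-|v|}$. Let $r\in(0,1]$,
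$a:=\log\frac1r$, $f\in C_b^1(\R)$ and $h(v):=f(z(v))-f(0)$. Applying \eqref{Muck} on both sides of
$0$, we get
\[
\int_{-\infty}^ah^2\,\dd m\le16\int_{-\infty}^ah'^2\,\dd m
\le\beta(a)^{-2}\nu_\alpha(f'^2)\le\alpha(r)\nu_\alpha(f'^2).
\]
Since $m((a,\infty))\le r$, the measure $\nu_\alpha$ satisfies \eqref{WP} with rate function
$\alpha$. (For $r>1$ the inequality is trivial.)

(b) Take $V_1:=V_{\alpha_1}$ and $V_2(y_1,y_2):=y_1^2/2+V_{\alpha_2}(y_2)$. Then $(H)$ holds with
$U=0$. Inequality \eqref{WP} for $\mu_2$ follows from the subadditivity of the variance, the
Gaussian Poincar\'e inequality and $\alpha_2\ge1$. As $Q=(1,0)$, both $x$ and $y_2$ are slow. Their
laws are $\nu_{\alpha_1}$ and $\nu_{\alpha_2}$.

Let $\Theta$ be one of these two functions, with law $\nu_\alpha$. For $v\ge0$ we have
$\frac12\e^{-v}\le F(z(v))\le\e^{-v}$. Given $a\ge3$, put $v_k:=a+1-2^k$, and let $n\ge1$ be the
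largest index with $v_n\ge2$. Lemma \ref{L4.1} applies with $R_k:=z(v_k)$, $m_k:=2^k$ and
$r:=\frac12\e^{-a}$. Since $R_{k-1}-R_k\ge2^{k-1}/(4\beta(v_k))$ and $v_k-v_{k+1}=2^k$,
\[
\sum_{k=1}^n\frac{(R_{k-1}-R_k)^2}{m_k}\ge\frac1{64}\sum_{k=1}^n\frac{2^k}{\beta(v_k)^2}
\ge\frac1{64}\int_2^{a-1}\alpha(\e^{1-v})\,\dd v.
\]
With $s:=\e^{2-a}$, the last integral equals $\Gamma_\alpha(s)-\Gamma_\alpha(\e^{-1})$. Using
whichever of $\alpha_1,\alpha_2$ gives the larger value, we conclude that
\[
\xi\big(2^{-12}(\Gamma(s)-\Gamma(\e^{-1}))\big)\ge\frac s{8\e^2},\qquad0<s\le\e^{-1}.
\]
That is, $\xi(t)\ge(8\e^2)^{-1}\Gamma^{-1}(2^{12}t+\Gamma(\e^{-1}))$. This proves the assertion for
$t\ge1$. For $t\le1$ we use $\xi(t)\ge\xi(1)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}$(2)$]
Let $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. For
numbers $h_n\ge0$ to be chosen, put $w_n:=\e^{-h_n}/(4n)$ and
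\[
V_1(x):=\frac{x^2}2+\sum_{n\ge1}h_n\chi\Big(\frac{x-n}{w_n}\Big).
\]
The integral of $\e^{V_1}$ over $[n-w_n,n+w_n]$ is at most
\[
2w_n\e^{h_n}\e^{(n+w_n)^2/2}\le\e^{(n-w_n)^2/2}.
\]
Hence, for $x>0$, we have $\int_0^x\e^{V_1}\le C\e^{x^2/2}$ and
$\int_x^\infty\e^{-V_1}\le C\e^{-x^2/2}$. On the negative half-line $V_1(x)=x^2/2$. By
\eqref{Muck}, $\mu_1$ satisfies the Poincar\'e inequality for any choice of $(h_n)$.

Let $g_n(x)$ be smooth and increasing, equal to $0$ for $x\le n-w_n/2$ and to $1$ for
$x\ge n+w_n/2$. Since $1\le Z_1\le\sqrt{2\pi}$, we have $\mu_1(g_n')\le\e^{-h_n}$ and
\[
\Var_\mu(g_n)\ge\mu_1(g_n=0)\,\mu_1(g_n=1)
\ge\frac1{2\sqrt{2\pi}}\int_{n+1/4}^{n+3/4}\e^{-s^2/2}\dd s=:2a_n.
\]
Note that $a_n$ does not depend on $(h_k)$. For the stationary process,
$g_n(X_t)-g_n(X_0)=\int_0^tg_n'(X_s)Y_s\,\dd s$. Hence
$\mu(|P_tg_n-g_n|)\le t\e^{-h_n}$, and so
\[
\xi(t)\ge\Var_\mu(P_tg_n)\ge2a_n-2t\e^{-h_n}.
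\]
Choose $t_n\uparrow\infty$ with $\eps(t_n)\le a_n$, and then $h_n$ with
$2t_{n+1}\e^{-h_n}\le a_n$. For $t\in[t_n,t_{n+1}]$ we obtain $\xi(t)\ge a_n\ge\eps(t)$.
\end{proof}

\section{Proofs of the examples}

The rate functions in the next lemma are known; see \cite{RW,CGGR}. We include the short argument.

\begin{lem}\label{L5.1}
For the potentials of types {\rm(A)}, {\rm(B)} and {\rm(C)}, inequality \eqref{WP} holds with
$\alpha(r)$ equal to
\[
C\big(\log(\e+r^{-1})\big)^{2(1-\delta)^+/\delta},\qquad C(1+r^{-2/p}),\qquad
\exp\big(C(1+r^{-1/(p-1)})\big),
\]
respectively.
\end{lem}

\begin{proof}
Let $\nu$ be the measure and $\varrho$ the density of its radial part. For $a=1$ and $R\ge2$, the
supremum in \eqref{Muck} is at most $M(R):=CR^{2(1-\delta)^+}$, $CR^2$ and $CR^3$ in the three
cases. Let $\bar f$ be the mean of $f$ on $\{|z|\le2\}$. Let $\chi$ be a smooth cutoff which
vanishes for $|z|\le1$ and equals $1$ for $|z|\ge2$. Apply \eqref{Muck} along rays to
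$\chi(f-\bar f)$, and use the Poincar\'e inequality on $\{|z|\le2\}$. This gives
\[
\Var_\nu(f)\le CM(R)\nu(|\nabla f|^2)+\nu(|z|>R)\|f\|_\osc^2.
\]
In the three cases $\nu(|z|>R)$ is at most $C\e^{-kR^\delta/2}$, $CR^{-p}$ and $C(\log R)^{1-p}$.
It remains to choose $R$ so that this bound is at most $r$.
\end{proof}

\begin{proof}[Proof of Example 1.1]
All three types satisfy $(H)$ with $W=0$. By Lemma \ref{L5.1},
$\Gamma_{\alpha_i}^{-1}(t)\le C\xi_{V_i}(t/C)$. Since
$\Gamma^{-1}(t)\le\max_i\Gamma_{\alpha_i}^{-1}(t/2)$, Theorem \ref{T1} gives \eqref{Ex+}.

To prove \eqref{Ex-}, let $V_j$ be the potential whose $\xi_{V_j}$ decays more slowly, with $j=1$
in case of a tie. It suffices to show that $\xi(t)\ge c\,\xi_{V_j}(Ct)$ for large $t$. Suppose that
some slow function has a tail $F$ which, for large $R$, satisfies
\begin{equation}\label{tail}
F(R)\ge\e^{-CR^\delta},\qquad F(R)\asymp R^{-p},\qquad\text{or}\qquad F(R)\asymp(\log R)^{1-p},
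\end{equation}
according as $V_j$ is of type (A) with $\delta<1$, (B) or (C). Apply Lemma \ref{L4.1} with $n=1$,
$R_0=2R$, $R_1=R$, $r=F(2R)$ and $m_1=2\vee\log(F(R)/F(2R))$. We get
\[
\xi\big(R^2/(32m_1)\big)\ge F(2R)/4.
\]
Here $m_1\le CR^\delta$ in the first case, and $m_1\le C$ in the other two. This is the required
bound.

If $j=1$, then $\Theta:=|x|/\|Q\|$ is slow and satisfies \eqref{tail}. If $j=2$ and $d_2>d_1$, the
same is true of $\Theta:=|e\cdot y|$, where $e$ is a unit vector with $Qe=0$.

It remains to consider $j=2$, $d_1=d_2=d\ge2$ and $Q=I$. In this case the energy $V=V_1+V_2$ and
the angular momentum $M:=x_1y_2-x_2y_1$ satisfy $AV=AM=0$. Let $e_1,e_2$ be the first two
coordinate vectors, and let $K$ be a large constant.

\emph{Type} (A). Here $V_1$ and $V_2$ are both of type (A). Denote their exponents by $\delta_1$ and
$\delta<1$. Put $\sigma:=1/\delta_1+1/\delta$ and
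\[
\Lambda:=\big(K|M|^{1/\sigma}-V\big)^+,\qquad\Theta:=\Lambda^{1/\delta}.
\]
We always have $V\ge c$, $|x|\le CV^{1/\delta_1}$ and $|y|\le CV^{1/\delta}$. On $\{\Lambda>0\}$ we
also have $V^\sigma\le K^\sigma|M|\le K^\sigma|x||y|$. Hence on this set
\[
|M|\asymp V^\sigma,\qquad|y|\asymp V^{1/\delta},\qquad\Lambda\le CV,\qquad
|\nabla_y\Lambda|\le CV^{1-1/\delta}.
\]
So $\nabla_y\Theta$ is bounded, and a multiple of $\Theta$ is slow. Let $h$ be large,
$|h^{-1/\delta_1}x-e_1|\le\frac1{10}$ and $|h^{-1/\delta}y-e_2|\le\frac1{10}$. Then
$|M|\ge h^\sigma/2$ and $V\le Ch$, with $C$ independent of $K$. For $K$ large this gives
$\Lambda\ge h$. Thus $F(h^{1/\delta})\ge\e^{-Ch}$, which is \eqref{tail}.

\emph{Type} (B). Here $V_1$ is of type (A), or of type (B) with parameter $q>p$. In both cases
$\phi(x):=\e^{V_1(x)/(d+p)}$ satisfies $\phi(x)/|x|\to\infty$ as $|x|\to\infty$. Put
\[
\Theta:=\big(K|M|-\e^{V/(d+p)}\big)^+=\big(K|M|-\phi(x)\la y\ra\big)^+.
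\]
On $\{\Theta>0\}$ we have $\phi(x)\le K|x|$, so $x$ is bounded there. Hence $\nabla_y\Theta$ is
bounded and $\Theta\le C|y|$. For $K$ large we have $\Theta\ge|y|$ whenever
$|x-e_1|\le\frac1{10}$, $|y|\ge1$ and $\big|y/|y|-e_2\big|\le\frac1{10}$. So $F(R)\asymp R^{-p}$,
and a multiple of $\Theta$ is slow.

\emph{Type} (C). Take $g(y):=\chi(y/R)$ in \eqref{C2}, with $\chi$ as in the proof of Lemma
\ref{L5.1}. For large $R$ we have $\Var_{\mu_2}(g)\ge c\mu_2(|y|>2R)$ and
$\mu_2(|\nabla g|^2)\le CR^{-2}\mu_2(|y|>R)$, and the two tails are comparable. Choosing
$R=C(1+t)$ with $C$ large, we obtain
\begin{equation}\label{ball}
\xi(t)\ge c\,\mu_2\big(|y|>C(1+t)\big).
\end{equation}
The right-hand side is of order $(\log(\e+t))^{1-p}$.
\end{proof}

\begin{proof}[Proof of Example 1.2]
The proof of \eqref{ball} applies without change and gives the lower bound.

For the upper bound we use the notation of Section 3. Let $f\in\D(L)\cap\HH$, and put
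$m(f):=\mu_1(\Pi_0f)$ and $\tilde f:=f-m(f)$. Since $\mu_1$ satisfies the Poincar\'e inequality,
\eqref{Pi} holds with $\Psi=0$ and constant $\alpha_1$. Combining this with \eqref{loc}, and using
\eqref{key} with $k=0$ and $w=1$, we get
\begin{equation}\label{e1}
\mu\big(\tilde f^21_{\{|y|\le1\}}\big)\le C(\E+\K)(f),\qquad|m(Lf)|\le C\E(f)^{1/2}.
\end{equation}
Let $\sigma$ be a smooth function with $\sigma(y)=\operatorname{sgn}y$ for $|y|\ge1$. Put
\[
\varphi(x,y):=V_1'(x)\sigma(y),\qquad\omega(x,y):=\la x\ra^{-3}\la y\ra^{-1}.
\]
Both $\varphi$ and $(S+A)\varphi$ are bounded. For $|y|\ge1$ we have
$(S+A)\varphi=-|V_2'|V_1''\le-\omega$. Hence
\begin{equation}\label{e2}
(S+A)\varphi\le-\omega+C1_{\{|y|\le1\}}.
\end{equation}
The quadratic form $\Phi(f):=\mu(\varphi\tilde f^2)$ is bounded on $\HH$. The identity
\[
2\mu(\varphi gLg)=\mu(g^2(S+A)\varphi)-2\mu(\varphi|\nabla_yg|^2)
\]
extends from $g\in C_c^\infty$ to $g\in\D(L)$. Taking $g=\tilde f$ gives
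\[
\frac{\dd}{\dd t}\Big|_{t=0}\Phi(P_tf)=\mu\big(\tilde f^2(S+A)\varphi\big)
-2\mu(\varphi|\nabla_yf|^2)-2m(Lf)\,\mu(\varphi\tilde f).
\]
Since $p>1$, we have $\mu(1/\omega)<\infty$, so that
$|\mu(\varphi\tilde f)|\le C\mu(\omega\tilde f^2)^{1/2}$. By \eqref{e1} and \eqref{e2}, the
derivative is at most
\[
-\tfrac12\mu(\omega\tilde f^2)+C(\E+\K)(f).
\]
So by Lemma \ref{L2.2}, for a small $\eps'>0$ the form $I':=I+\eps'\Phi$ is equivalent to
$\|\cdot\|^2$ on $\HH$, and
\[
\frac{\dd}{\dd t}\Big|_{t=0}I'(P_tf)\le-\frac{\eps'}2\mu(\omega\tilde f^2).
\]
Finally, $\mu(\omega<1/s)\le C\mu_1(\la x\ra^{3p})s^{-p}$ and
$\|\tilde f\|_\infty\le C\|f\|_\osc$. Therefore
\[
\|f\|^2\le\|\tilde f\|^2\le s\,\mu(\omega\tilde f^2)+Cs^{-p}\|f\|_\osc^2,\qquad s>0.
\]
Thus Lemma \ref{L2.3} applies to $h(t):=I'(P_tf)$, with $\alpha(r)=1+r^{-1/p}$ and
$a=C\|f\|_\osc^2$. Passing to general bounded $f$ as in the proof of Theorem \ref{T1}, we obtain
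$\xi(t)\le C(1+t)^{-p}$.
\end{proof}

\end{document}
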